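# RECURRENCE AND TRANSIENCE OF THE STOCHASTIC REPLICATOR DYNAMICS WITH AN EVOLUTIONARILY STABLE STRATEGY

Claude

*Autonomous unpublished manuscript*

The stochastic replicator dynamics is classified as positive recurrent, null recurrent or transient whenever the noise-corrected game has an evolutionarily stable strategy. The noise intensities are arbitrary, and no definiteness of the pay-off matrix is assumed. In the critical case the dynamics is recurrent exactly when an associated reflected Brownian motion is. The proof uses a polynomial error bound for approximately reflected Brownian motions in an orthant. Convergence in distribution and concentration inequalities with the optimal exponent are also obtained.

**1. Introduction.** Consider a population whose members play a symmetric two-player game with pure strategies $1,\dots,n$, $n\ge2$, and pay-off matrix $A=(a_{jk})$. In the model of Fudenberg and Harris (1992), the growth rate of the $j$-players is their mean pay-off plus a white noise of intensity $\sigma_j>0$. With $\Sigma=\operatorname{diag}(\sigma_1^2,\dots,\sigma_n^2)$, the vector of frequencies solves

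$$dX=[\operatorname{diag}(X)-XX^T]\{(A-\Sigma)X\,dt+\Sigma^{1/2}dW\}\tag{1.1}$$

in the open simplex $\Delta$, where $W$ is a standard Brownian motion. Equivalently,

$$X_j=\frac{e^{Y_j}}{\sum_ke^{Y_k}},\qquad dY=\tilde AX\,dt+\Sigma^{1/2}dW,\qquad \tilde a_{jk}=a_{jk}-\tfrac12\sigma_j^2.\tag{1.2}$$

Imhof (2005) proved that $X$ is positive recurrent if $A$ has an interior evolutionarily stable strategy (ESS) and the noise is small. He also gave a Chebyshev-type bound for the invariant distribution. Benaïm, Hofbauer and Sandholm (2008) treated small perturbations of permanent systems. Hofbauer and Imhof (2009) showed that positive recurrence requires an interior equilibrium of $\tilde A$, determined the games with Dirichlet invariant laws, and gave a null recurrent example with $n=2$.

General criteria in terms of invasion rates are due to Schreiber, Benaïm and Atchadé (2011), Hening and Nguyen (2018) and Benaïm (2018). The closest recent work is that of Ramirez Osorio (2026) on Lotka–Volterra systems whose interaction matrix is negative definite up to scaling. He characterizes positive recurrence and identifies the limit of the occupation measures, even when some invasion rates vanish. Invasion rates and occupation measures, however, do not separate null recurrence from transience. They leave open whether the rare strategies keep returning together.

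Section 2 states a classification that answers this question for every ESS of $\tilde A$. Section 3 treats convergence in distribution and replaces the Chebyshev bound by an exponential one. Section 4 contains the estimate for reflected Brownian motions, and Section 5 applies it to the critical case. The example in Section 6 shows that null recurrence occurs for every $n$ and is not determined by $\tilde A$ alone. Three lemmas are proved in the Appendix.

**2. Evolutionarily stable strategies and recurrence.** Write $\|u\|_\sigma^2=u^T\Sigma u$, and let $\Delta_S$ be the set of mixed strategies with support $S$. The letters $C,c,\eta$ denote positive constants that may change from line to line.

Equation (1.1) defines a Feller process on $\overline\Delta$, with transition function $P(t,x,\cdot)$, which leaves every $\Delta_S$ invariant. On $\Delta$, the process $(Y_j-Y_n)_{j<n}$ is a nondegenerate Brownian motion with bounded smooth drift, so its transition densities have Gaussian lower bounds. Either $X$ is recurrent, or it is transient, that is, $X(t)\to\partial\Delta$ almost surely [Bhattacharya (1978)].

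Let $p$ be a Nash equilibrium of $\tilde A$, so that $r_j:=\{\tilde Ap\}_j-p^T\tilde Ap\le0$. Set

$$I=\{j:p_j>0\},\qquad J=\{j:p_j=0,\ r_j=0\},\qquad K=\{j:r_j<0\}.$$

The equilibrium is an ESS if

$$(p-q)^T\tilde Aq>0\qquad\text{for all }q\in\overline\Delta_{I\cup J}\setminus\{p\}.\tag{2.1}$$

Call it *global* if the inequality holds for all $q\in\overline\Delta\setminus\{p\}$. An ESS with $K=\varnothing$ is global. If $A$ is conditionally negative definite, then for every $\Sigma$ the game $\tilde A$ has exactly one equilibrium, and it is a global ESS.

Let $p$ be an ESS. By (2.1), $A$ is negative definite on the space $T_I$ of vectors supported on $I$ with sum zero. For $j\in J$ there is therefore a unique vector $c_j$ with sum zero such that $c_j-e_j$ is supported on $I$ and $c_j^TAw=0$ for all $w\in T_I$. Define

$$R_{jk}=-c_j^TAc_k,\qquad \Gamma_{jk}=c_j^T\Sigma c_k,\qquad j,k\in J.$$

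The matrix $\Gamma$ is positive definite. Taking $q=p+t\sum y_jc_j$ in (2.1) gives $y^TRy>0$ for $y\ge0$, $y\ne0$. By the theorem of the alternative, $R$ is *completely-$\mathcal S$*: each principal submatrix maps some positive vector to a positive vector.

For such data, Taylor and Williams (1993) proved weak existence, uniqueness in law of $(Z,L)$, and the strong Markov property for the reflected Brownian motion

$$Z(t)=z+B(t)+RL(t)\in[0,\infty)^J.\tag{2.2}$$

Here $B$ is a driftless Brownian motion with covariance $\Gamma$. Each $L_j$ is continuous, adapted and nondecreasing, starts at $0$, and increases only when $Z_j=0$. Call $(\Gamma,R)$ *recurrent* if $Z$ almost surely enters the unit ball, whatever its starting point.

THEOREM 2.1. *Let $\sigma_1,\dots,\sigma_n>0$ be arbitrary, and let $p$ be an ESS for $\tilde A$.*

(a) *If $J=K=\varnothing$, then $X$ is positive recurrent. Its law converges exponentially fast in total variation to an invariant distribution with mean $p$.*

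(b) *If $K=\varnothing$ and $J\neq\varnothing$, then $X$ is null recurrent when $(\Gamma,R)$ is recurrent, and transient otherwise. In particular, $X$ is null recurrent if $|J|=1$. If $J=\{j,k\}$, it is null recurrent if and only if*

$$\Gamma_{jj}\frac{R_{kj}}{R_{jj}}+\Gamma_{kk}\frac{R_{jk}}{R_{kk}}\le2\Gamma_{jk}.\tag{2.3}$$

(c) *If $K\ne\varnothing$, then $X$ is transient.*

REMARK 2.1. Part (b) is the main assertion. Part (a) can also be derived from the invasion criteria cited above, with weights $p$, and so can part (c) when $J=\varnothing$.

REMARK 2.2. Every matrix $A$ in Theorem 2.1 of Imhof (2005) is conditionally negative definite. For these games the theorem above applies at all noise levels, and $X$ is positive recurrent exactly when the equilibrium of $\tilde A$ is interior.

The factor $n/(n-1)$ in Imhof's smallness condition should be replaced by its square root, which is what his proof gives. Indeed, $A=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, $\sigma_1^2=3$, $\sigma_2^2=\frac12$ satisfies the printed condition, but falls under (c) with $p=e_2$.

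REMARK 2.3. For $|J|\ge3$ the criterion in (b) is not a closed formula, and an elementary one seems unlikely. If $R$ is diagonal and $z=0$, time reversal identifies the mean time that $Z$ spends in the unit cube with the mean exit time of $B$ from an orthant. Whether this is finite depends on the principal Dirichlet eigenvalue of a spherical simplex [DeBlassie (1987)].

**3. Convergence and concentration.** Let $d(x)=\sum_{i\in I}p_i\log(p_i/x_i)$, and let $F_I$ be the set of $q\in\overline\Delta$ with $q_i=0$ for some $i\in I$. For a global ESS put

$$\gamma=\min_{q\in F_I}\frac{2(p-q)^T\tilde Aq}{\|q-p\|_\sigma^2}>0.$$

If $p\in\Delta$, this is the largest number such that $2u^TAu\le-\gamma\|u\|_\sigma^2$ whenever $\mathbf 1^Tu=0$.

THEOREM 3.1. *Let $p$ be an ESS for $\tilde A$. There is a unique invariant distribution $\pi$ on $\Delta_I$, and its mean is $p$. Let $G$ be the event that $t^{-1}\int_0^t\delta_{X(s)}ds\to\pi$ weakly and $t^{-1}\log X_j(t)\to r_j$ for all $j$. Then $P_x(G)\to1$ as $x\to p$ in $\Delta$.*

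*If $p$ is global, then for every $x\in\Delta$ one has $P_x(G)=1$ and $P(t,x,\cdot)\to\pi$ weakly. Moreover, for $0<\theta<\gamma$ there are $C,c>0$ such that*

$$E_x\sup_{t\le s\le t+1}e^{\theta d(X(s))}\le C\{1+e^{\theta d(x)-ct}\},\qquad x\in\Delta,\ t\ge0.\tag{3.1}$$

For conditionally negative definite $A$, the assertion $P_x(G)=1$ is the replicator counterpart of the result of Ramirez Osorio (2026).

THEOREM 3.2. *Let $p\in\Delta$ be an ESS for $\tilde A$, and set $N=\max_j\sigma_j^2/\min_j(\sigma_jp_j)^2$. If $\gamma(1-e^{-2h})\ge2N$, then*

$$\pi\{x:\|x-p\|^2\ge h\}\le\pi\{x:d(x)\ge h\}\le\Big\{\frac{e\gamma(e^{2h}-1)}{N}\Big\}^{N/2}e^{-\gamma h}.\tag{3.2}$$

REMARK 3.1. The constant $\gamma$ cannot be increased in either theorem. Suppose that $p\in\Delta$ and $2u^TAu=-\gamma\|u\|_\sigma^2$ whenever $\mathbf 1^Tu=0$. Then $\pi$ has density proportional to $e^{-\gamma d(x)}/\prod_jx_j$ [Hofbauer and Imhof (2009), Corollary 3.8]. Hence $\int e^{\gamma d}d\pi=\infty$. If $\Sigma$ is scaled to zero with $\tilde A$ fixed, then $N$ stays fixed and $\gamma^{-1}\log\pi\{d\ge h\}\to-h$.

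The next lemma removes the need for small noise. It averages out the Itô term that limits the direct Lyapunov method.

LEMMA 3.1. *Let $\alpha\in\mathbb R^n$, $s=\mathbf 1^T\alpha$ and $V(x)=\prod_jx_j^{-\alpha_j}$. Let $F$ be a union of closed faces of $\overline\Delta$ on which*

$$\Psi(q):=(sq-\alpha)^T\tilde Aq+\tfrac12\|sq-\alpha\|_\sigma^2<0.$$

*For every sufficiently large $T$ there is a neighborhood $U$ of $F$ such that $E_xV(X(T))\le\frac12V(x)$ for $x\in U\cap\Delta$.*

PROOF OF THEOREM 3.1 AND OF THEOREM 2.1(a), (c). Suppose first that $p$ is global. Lemma 3.1 applies with $\alpha=\theta p$ and $F=F_I$. The function $V$ is a multiple of $e^{\theta d}$ and is bounded outside $U$. By (1.2), $E_x\sup_{t\le T+1}V(X(t))\le CV(x)$. Thus $E_xV(X(T))\le\frac12V(x)+C$ on $\Delta$, and iteration gives (3.1).

If $p\in\Delta$, the sublevel sets of $V$ are compact, hence small for the chain $X(kT)$. The geometric ergodic theorem [Meyn and Tweedie (1993), Theorem 15.0.1] gives a unique invariant distribution and exponential convergence. For an arbitrary ESS, apply this to the game restricted to $I$ to obtain $\pi$. If $|I|=1$, then $\pi=\delta_p$.

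Next put $\omega(x)=x^T\tilde Ax+\frac12\sum_k\sigma_k^2x_k(1-x_k)$. By Itô's formula,

$$d\log X_j=[\{\tilde AX\}_j-\omega(X)]\,dt+(e_j-X)^T\Sigma^{1/2}dW.\tag{3.3}$$

The generator therefore satisfies $\mathcal Ld(x)=\omega(x)-p^T\tilde Ax$, which extends continuously to $\overline\Delta$. An ergodic invariant distribution $\mu$ lives on one set $\Delta_S$. If $q$ is its mean, (3.3) and the ergodic theorem give $\{\tilde Aq\}_j=\int\omega\,d\mu$ for $j\in S$. Consequently,

$$\int\mathcal Ld\;d\mu=(q-p)^T\tilde Aq,\quad\text{and this vanishes if }S\supset I.\tag{3.4}$$

By (2.1), $\pi$ has mean $p$. This completes the proof of Theorem 2.1(a).

Let $F_0=\overline\Delta$ if $p$ is global, and $F_0=\overline\Delta_{I\cup J}$ otherwise. An ergodic $\mu\ne\pi$ on $F_0$ has $S\ne I$, so $q\neq p$. By (3.4),

$$\int\mathcal Ld\;d\mu<0\qquad\text{and}\qquad\mu(F_I)=1.\tag{3.5}$$

Almost surely, every limit point of the occupation measures is invariant, by the Feller property. It also gives $\mathcal Ld$ a nonnegative integral, because $d\ge0$ and the martingale in (3.3) is $o(t)$. By (3.5) and ergodic decomposition, a limit point carried by $F_0$ equals $\pi$. In view of (3.3), $G$ thus holds almost surely on the event $\{X(t)\to F_0\}$. In particular, $P_x(G)=1$ if $p$ is global.

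For convergence in distribution, fix $s>0$. The Gaussian lower bounds give $\sup_{x\in\Delta}\|P(2s,x,\cdot)-P(s,x,\cdot)\|<2$ in total variation. The zero–two law [Derriennic (1976)] states that $\sup_x\lim_k\|Q^{k+1}(x,\cdot)-Q^k(x,\cdot)\|\in\{0,2\}$ for a Markov kernel $Q$. Hence $\|P(t+s,x,\cdot)-P(t,x,\cdot)\|\to0$, and every weak limit point of $P(t,x,\cdot)$ is invariant. If $p$ is global, such a limit point gives no mass to $F_I$, by (3.1). By (3.5) it equals $\pi$.

Finally let $K\ne\varnothing$ and $F=\overline\Delta_{I\cup J}$. If $M$ is large, then

$$M(q-p)^T\tilde Aq+(e_k-q)^T\tilde Aq<0,\qquad q\in F,\ k\in K.$$

Indeed, the second term is negative near $p$, and (2.1) deals with the rest of $F$. For small $\theta>0$, Lemma 3.1 therefore applies to each $\alpha=\theta(Mp-e_k)$. Set $V(x)=e^{\theta Md(x)}\sum_{k\in K}x_k^\theta$. Small values of $V$ occur only near $F$, so there are $T,\varepsilon>0$ with $E_xV(X(T))\le\frac12V(x)$ whenever $V(x)<\varepsilon$.

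The sequence $2^iV(X(iT))$, stopped when $V\geq\varepsilon$, is a supermartingale. With probability at least $1-V(x)/\varepsilon$ it is never stopped, and then $V(X(iT))=O(2^{-i})$. The oscillation of $\log X_k$ on $[iT,(i+1)T]$ is almost surely $o(i)$, so $X(t)\to F$ on this event. Since $V(x)\to0$ as $x\to p$, it follows that $P_x(G)\to1$ and that $X$ is transient. $\square$

PROOF OF THEOREM 3.2. The first inequality follows from Pinsker's. For the second, let $w(t)=1-e^{-2t}$ and $\rho=\max_j|x_j/p_j-1|$. If $\rho<1$, convexity gives $d(x)\le-\frac12\log(1-\rho^2)$. So $\rho^2\ge w(d(x))$ in all cases, and

$$\|x-p\|_\sigma^2\ge\min_j(\sigma_jp_j)^2\,w(d(x)).$$

Also $2\mathcal Ld(x)\le-\gamma\|x-p\|_\sigma^2+\max_j\sigma_j^2$.

Define $h_0<h$ by $\gamma w(h_0)=N$. Let $g$ be the continuous function that equals $1$ on $[0,h_0]$, satisfies $g'/g=\gamma-N/w$ on $(h_0,h)$, and is constant on $[h,\infty)$. By (3.1), $d$ is $\pi$-integrable. Apply Itô's formula to $\int_0^{d(X)}g$ in the stationary regime. The two preceding bounds give

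$$\int\{(\gamma g-g')w-Ng\}(d(x))\,\pi(dx)\le0.$$

The expression in braces is at least $-N$ on $[0,h_0]$, vanishes on $(h_0,h)$, and is at least $Ng(h)$ beyond $h$. Hence

$$\pi\{d\ge h\}\le\frac1{g(h)}=e^{-\gamma h}\Big\{\frac{\gamma(e^{2h}-1)}N\Big\}^{N/2}\Big(1-\frac N\gamma\Big)^{-(\gamma-N)/2}.$$

The last factor is at most $e^{N/2}$. $\square$

**4. Reflected Brownian motion with a boundary layer.** In the critical case the logarithms of the rare frequencies behave like (2.2), except that they are pushed in a layer near the boundary. Williams (1998) and Kang and Williams (2007) show that such processes converge weakly as the layer shrinks. On the borderline between recurrence and transience, for instance when (2.3) is an equality, a rate of convergence is needed. It cannot be read off from the Skorokhod map, which need not be single-valued for completely-$\mathcal S$ matrices.

In this section $\Gamma$ is any positive definite and $R$ any completely-$\mathcal S$ matrix of order $m$. For $S\subset\{1,\dots,m\}$ let $D_S=\{z\in\mathbb R^m:z_j\ge0,\ j\in S\}$, and let $U_r(z)$ be the open ball in $D_S$.

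An *$(\varepsilon,S)$-process* is a process $Z=z+B+RL$ in $D_S$, with $B$ and $L$ as in (2.2) apart from two changes. For $j\notin S$, $L_j\equiv0$. For $j\in S$, $L_j$ may increase whenever $Z_j\le\varepsilon$. The class is preserved under conditioning on the past at a stopping time. The oscillation inequality of Williams [(1998), Theorem 5.1] states that, on every time interval,

$$\operatorname{osc}Z+\operatorname{osc}L\le C(\operatorname{osc}B+\varepsilon).\tag{4.1}$$

Write $B=B'+B''$, where $B'$ is linear in $B_S$ and $B''$ is independent of $B_S$. Then $B_S$ remains a Brownian motion when the path of $B''$ is added to the initial $\sigma$-field. For $\varepsilon=0$, uniqueness in (2.2) shows that $(Z_S,L)$ is independent of $B''$. So the $(0,S)$-process has a unique law $P^S_z$, which is strong Markov and obeys Brownian scaling.

A bounded Borel function $u$ on an open subset of $D_S$ is *$S$-harmonic* if $Eu(Z(\tau))=u(Z(0))$ for every $(0,S)$-process and every finite stopping time $\tau$ up to which $Z$ stays in a fixed compact part of that subset. The expectation of a bounded function of the exit position is an example.

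THEOREM 4.1. *There are $C,\eta>0$, depending only on $\Gamma$ and $R$, with the following property. Let $u$ be $S$-harmonic in $U_{2r}(z)$, let $Z$ be an $(\varepsilon,S)$-process started at $z$, and let $\tau$ be a stopping time not exceeding the exit time from $U_r(z)$. Then*

$$|Eu(Z(\tau))-u(z)|\le C(\varepsilon/r)^\eta\sup|u|.$$

The proof is an induction on $|S|$, based on loss of memory near the edge $\{z_S=0\}$. This scheme comes from the uniqueness proofs of Bass and Pardoux (1987), Kwon and Williams (1991) and Taylor and Williams (1993). Here the loss of memory is weighed against the number of visits to the edge.

The transpose of $R$ is also completely-$\mathcal S$ [Reiman and Williams (1988)]. For $S\neq\varnothing$ choose a unit vector $\nu$ supported on $S$ with $\nu_j>0$ and $(\nu^TR)_j>0$ for $j\in S$. Call $\ell(z)=\nu^Tz$ the *level* of $z$. It is comparable to $\|z_S\|$, and $\ell(Z)$ is a Brownian motion plus a nondecreasing process. Hence $(\ell(Z)-b)^2$ has drift at least $\nu^T\Gamma\nu$ while $\ell(Z)\ge b$. Together with (4.1) and Doob's inequality, this gives the following for $\varepsilon\le cr$.

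(T) *The mean time to move a distance $r$ lies between $cr^2$ and $Cr^2$. From a lower level, level $r$ is reached in mean time at most $Cr^2$, with mean maximal displacement at most $Cr$.*

LEMMA 4.1. *Let $u$ be $S$-harmonic in $U_2(z)$. If $u\ge0$, then $\sup_{U_1(z)}u\le C\inf_{U_1(z)}u$. If $|u|\le1$, then $|u(y)-u(y')|\le C\|y-y'\|^\eta$ on $\overline U_{3/2}(z)$, and one may take $\eta=1$ when $y_S=y'_S$.*

Let $\tau_t$ be the hitting time of level $t$. For $t=4,8,16,\dots$ put

$$g_t(z)=P^S_z\{\tau_t<\tau_1\},\qquad v(t)=\inf_{\ell(z)=2}g_t(z).$$

LEMMA 4.2. *Let $|S|\ge2$.*

(a) *$tv(t)\to\infty$ as $t\to\infty$.*

(b) *For bounded Borel $f$, the oscillation of $E^S_zf(Z_S(\tau_t))$ over $\{\ell\le2\}$ is at most $Ct^{-\eta}v(t)\operatorname{osc}f$.*

(c) *$g_t(z)\le C(\ell(z)-1)^\eta$ for $1\le\ell(z)\le2$.*

PROOF OF THEOREM 4.1. Assume that $r=1$, $|u|\le1$ and $\varepsilon>0$ is small. The case $S=\varnothing$ is trivial. If $S=\{j\}$, let $L^0$ be given by Skorokhod's formula for the same $B$. Then $0\le R_{jj}(L_j-L^0_j)\le\varepsilon$, and Hölder continuity gives the claim.

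Now let $|S|\ge2$, and suppose the theorem holds with exponent $\eta_0\le1$ for proper subsets of $S$. Fix a power of two $\Lambda$ so large that $v:=v(2\Lambda)\ge4/\Lambda$ and that the bound in Lemma 4.2(b), with $t=2\Lambda$, is at most $\frac12v\operatorname{osc}f$.

*Step 1: oscillation near the edge.* Fix $y\in U_{5/4}(z)$ with $y_S=0$, if there is such a point. For large $k$, let $O_k$ be the oscillation of $u(\cdot,y_{S^c})$ over $\{\ell\le2\Lambda^{-k}\}$. Run the $(0,S)$-process from a point of this set to level $2\Lambda^{1-k}$. By (T), its mean displacement and its probability of leaving $U_{3/2}(z)$ are $O(\Lambda^{-k})$. By the Lipschitz bound in Lemma 4.1, freezing the coordinates outside $S$ in the mean value property costs $O(\Lambda^{-k})$. Lemma 4.2(b) and scaling now give

$$O_k\le\tfrac12vO_{k-1}+C\Lambda^{-k}.$$

Since $\Lambda^{-1}\le v/4$,

$$O_k\le C(v/2)^k.\tag{4.2}$$

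*Step 2: a function that counts visits.* Let $\rho=\Lambda^{-i}$ with $i$ large. Put $g(y)=P^S_y\{\tau_8<\tau_\rho\}$, which vanishes on $\{\ell\le\rho\}$. From level $2\Lambda^{-k}$, the process reaches $2\Lambda^{1-k}$ before $\Lambda^{-k}$ with probability at least $v$. From level $2$, it reaches $8$ before $1$ with probability at least $1/7$. So $g\ge v^i/8$ on level $2\rho$. By Lemma 4.2(c), and because $v^i\ge\rho$, there is a fixed $b\ge2$ such that, with $s=\rho^b$,

$$g\le v^i/16\qquad\text{on }\{\ell\le\rho+3s\}.$$

Take $i$ to be the largest integer for which $s\ge\varepsilon^{\eta_0/6}$.

*Step 3: cutting the path.* Divide the path of $Z$ up to $\tau$ into pieces. An *edge piece* starts at a level at most $\rho+3s$ and ends at level $2\rho$. An *ordinary piece* starts at a higher level and ends when $Z$ has moved a distance $s$. The last piece is cut off at $\tau$. By (T), the mean number of ordinary pieces is at most $Cs^{-2}$. No two edge pieces are adjacent.

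If an ordinary piece starts at $y$, then $y_j\ge\rho/\sqrt m>2s+\varepsilon$ for some $j\in S$. The constraint $j$ is thus inactive in $U_{2s}(y)$. There $u$ is $(S\setminus\{j\})$-harmonic, and the piece can be continued to an $(\varepsilon,S\setminus\{j\})$-process. By the induction hypothesis, the ordinary pieces contribute to $Eu(Z(\tau))-u(z)$ at most

$$Cs^{-2}(\varepsilon/s)^{\eta_0}\le C\varepsilon^{\eta_0/2}\tag{4.3}$$

in absolute value.

If edge pieces can occur, then $\ell<8$ on $U_2(z)$, and (4.3) applies to $g$ as well. Each completed edge piece raises $g$ by at least $v^i/16$, and $0\le g\le1$. The mean number of edge pieces is therefore at most $Cv^{-i}$. By (4.2), (T) and the Lipschitz bound, the conditional mean absolute change of $u$ over one edge piece is at most $C(v/2)^i+C\rho\le C(v/2)^i$. So the edge pieces contribute at most $C2^{-i}$. As $i\ge c\log(1/\varepsilon)$, the theorem follows. $\square$

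**5. The critical case.** Let $K=\varnothing$ and $J\ne\varnothing$. Section 4 will be used with $m=|J|$ and $S=J$, and "harmonic" means $J$-harmonic.

LEMMA 5.1. *There is a number $\beta$ such that $(\Gamma,R)$ is recurrent if and only if $\beta\le0$. As $k\to\infty$, $P^J_z\{\tau_{2^k}<\tau_{2^{-k}}\}$ tends to $1$ if $\beta>0$ and to $0$ if $\beta<0$, uniformly on level $1$. If $\beta=0$, there is a function $\Phi$ which is harmonic on every shell $\{2^{-k}<\ell<2^k\}$ and for which $\Phi-\log_2\ell$ is bounded.*

PROOF. Observe (2.2) at its successive visits to neighboring dyadic levels $2^{k_i}$, and let $\vartheta_i$ be the value of $Z/\ell(Z)$ at these times. By scaling, the conditional law of $(k_{i+1}-k_i,\vartheta_{i+1})$ depends only on $\vartheta_i$. By Lemma 4.1, any two of these laws are comparable up to a fixed factor.

Thus $(\vartheta_i)$ satisfies Doeblin's condition. Let $\beta$ be the stationary mean of $k_{i+1}-k_i$. Solving Poisson's equation gives a bounded $\varphi$ such that $k_i+\varphi(\vartheta_i)-i\beta$ is a martingale with bounded increments. Azuma's inequality gives the two limits, and shows that $(\Gamma,R)$ is not recurrent if $\beta>0$. If $\beta\le0$, optional stopping shows that level $2^k$ precedes level $1$ with probability $O(1/k)$, so $(\Gamma,R)$ is recurrent.

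If $\beta=0$, let $\Phi(z)=E^J_z[k_0+\varphi(\vartheta_0)]$, where the index $0$ refers to the first dyadic level visited. By optional stopping, $\Phi(z)$ is the mean of $\Phi$ at the exit from any dyadic shell containing $z$. $\square$

Return to $X$. Put $z(x)=(-c_j^T\log x)_{j\in J}$ and, for the rest of this section, $Z=z(X)$. Since $\tilde Ap$ is a multiple of $\mathbf 1$ and $x-p-\sum_{k\in J}x_kc_k\in T_I$, (1.2) gives

$$Z(t)=Z(0)+B(t)+R\int_0^tX_J(s)\,ds,\tag{5.1}$$

where $B$ is a Brownian motion with covariance $\Gamma$. Moreover,

$$|z_j(x)+\log x_j|\le C(1+d(x)).\tag{5.2}$$

The level of $x$ is $\ell(z(x))$. Call $x$ *good* if it has level $r\ge1$ and $d(x)\le r^{1/4}$. There are good states of arbitrarily high level near $p$.

Fix a power of two $M\ge4$. A *step* from a good state of level $r$ lasts until the time $\tau$ at which the level is $r/M$ or $Mr$. It *succeeds* if $X(\tau)$ is good. Let $Z^+$ be the coordinatewise positive part of $Z$.

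LEMMA 5.2. *Uniformly over good initial states of level $r\to\infty$, the step fails with probability $O(1/r)$, and*

$$E_x[u(Z^+(\tau));\ \text{success}]=u(Z^+(0))+O(r^{-\eta})$$

*uniformly over functions $u$ with $|u|\le1$ that are harmonic on $\{r/(2M)<\ell<2Mr\}$.*

PROOF. By (3.1) and a union bound, outside an event of probability $O(1/r)$,

$$d(X(t))<r^{1/3}\ \text{ on }[0,r^3],\qquad d(X(t))\le r^{1/5}\ \text{ on }[\sqrt r,r^3].$$

By (5.1), $\ell(Z)$ is a Brownian motion with bounded nonnegative drift. Hence $E_x\tau\le Cr^2$, and $\sqrt r\le\tau\le r^3$ with probability $1-O(1/r)$. This proves the first claim.

Let $\varepsilon=\sqrt r$. Let $\tau'$ be the minimum of $\tau$, $r^3$ and the first time that $d(X)=r^{1/3}$. By (5.2), up to $\tau'$ one has $Z_j\ge-\varepsilon/2$, and $X_j\le e^{-\varepsilon/2}$ whenever $Z_j>\varepsilon$. Put

$$L_j(t)=\int_0^tX_j(s)1\{Z_j(s)\le\varepsilon\}\,ds.$$

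Remove the remaining drift in (5.1) on $[0,\tau']$ by Girsanov's theorem. This changes the measure by $O(r^{3/2}e^{-\varepsilon/2})$ in total variation. Under the new measure, $Z+\varepsilon\mathbf 1$ is a $(2\varepsilon,J)$-process up to $\tau'$.

Cut its path whenever it has moved a distance $r/(8M)$. By (T), the mean number of pieces is bounded. Theorem 4.1 gives

$$Eu(Z(\tau')+\varepsilon\mathbf 1)=u(Z(0)+\varepsilon\mathbf 1)+O(r^{-\eta}).$$

By Hölder continuity, $Z+\varepsilon\mathbf 1$ may be replaced by $Z^+$. Finally, $P_x\{\tau'\ne\tau\}=O(1/r)$. $\square$

PROOF OF THEOREM 2.1(b). By Theorem 3.1, $X$ is not positive recurrent. Start at a good state and perform steps until one fails or the level is at most a large constant $r_0$. Let $\ell_i$ be the level after $i$ steps.

Suppose that $\beta\ne0$. Let $u$ be the probability that (2.2) leaves $\{r/(2M)<\ell<2Mr\}$ in the direction opposite to the sign of $\beta$. By Lemma 5.1, $u$ is small on level $r$ when $M$ is large. At the end of a step in that direction, $u\ge c$ with $c$ independent of $M$. Indeed, halving the level before doubling it has positive probability, as does the reverse, and these probabilities are bounded below by Lemma 4.1. Lemma 5.2 and Hölder continuity show that, for large $M$ and then large $r_0$,

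$$P\{\text{the step succeeds and goes against the sign of }\beta\}\le\tfrac14.\tag{5.3}$$

*The case $\beta>0$.* Define $\kappa\in(0,1)$ by $M^\kappa=2$. By (5.3), the conditional mean of $\ell_{i+1}^{-\kappa}1\{\text{success}\}$ is at most $\frac78\ell_i^{-\kappa}$. The probability of failure is at most $\frac18\ell_i^{-\kappa}$. So $\ell_i^{-\kappa}$, replaced by $1$ on failure, is a supermartingale. The procedure stops with probability at most $(r_0/\ell_0)^\kappa$, which is less than $1$ if $\ell_0>r_0$. If it does not stop, the level stays above $r_0/M$ for all time. Hence $X$ is transient.

*The case $\beta\le0$.* If $\beta<0$, set $\Phi_i=\log_2\ell_i$. If $\beta=0$, let $\Phi_i$ be the value of $\Phi(Z^+)$ after $i$ steps. In both cases $\Phi_i-\log_2\ell_i$ is bounded. For large $M$, successful steps satisfy $1\le|\Phi_{i+1}-\Phi_i|\le C$. By (5.3) or Lemma 5.2, respectively, given the past,

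$$E[\Phi_{i+1}-\Phi_i;\ \text{success}]\le C\ell_i^{-\eta}.$$

In the manner of Lamperti (1960), use the concave function

$$f(s)=\delta\sqrt s+\tfrac12-\tfrac1s,\qquad s\ge2,\quad 0<\delta\le1.$$

It satisfies $f'(s)\le2s|f''(s)|$ and $|f''(s)|\ge2s^{-3}$. By Taylor's formula, for $r_0$ large and uniformly in $\delta$,

$$E[f(\Phi_{i+1})-f(\Phi_i);\ \text{success}]\le-c\Phi_i^{-3}\le-P\{\text{failure}\}.$$

Thus $f(\Phi_i)$ is a nonnegative supermartingale if, on failure, it is assigned its previous value plus $1$. It converges, so the procedure stops almost surely. Failure has probability at most $f(\Phi_0)$, hence at most $\frac12$ on letting $\delta\to0$.

By (5.2), the set $H=\{x:\ell(z(x))\le r_0,\ d(x)\le r_0^{1/4}\}$ is compact in $\Delta$. A state with $d(x)\le r_0^{1/4}$ either lies in $H$ or is good. From any such state, therefore, $X$ reaches $H$ with probability at least $\frac12$. By (3.1), if $r_0$ is large, $d(X(t))\le r_0^{1/4}$ with probability at least $\frac12$ for all large $t$. So $X$ visits $H$ after time $t$ with probability at least $\frac14$. This excludes transience.

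It remains to verify the explicit cases. Reflected Brownian motion on a half-line is recurrent. If $J=\{j,k\}$, a linear map turns (2.2) into a standard Brownian motion in a wedge. Let $\theta_1,\theta_2\in(-\pi/2,\pi/2)$ be the angles of reflection, measured from the inward normals and positive towards the corner. This process is recurrent if and only if $\theta_1+\theta_2\ge0$ [Varadhan and Williams (1985), Williams (1985)]. Taking the inner product of each direction of reflection with the other normal gives

$$(\tan\theta_1+\tan\theta_2)\sqrt{\det\Gamma}=2\Gamma_{jk}-\Gamma_{jj}\frac{R_{kj}}{R_{jj}}-\Gamma_{kk}\frac{R_{jk}}{R_{kk}},$$

and (2.3) follows. $\square$

**6. A resident strategy with neutral mutants.** Let $n=m+1$, $\sigma_1=\dots=\sigma_m=1$ and $\sigma_n=\sigma$. Let the last row and column of $\tilde A$ vanish, and set $\tilde a_{jk}=-\delta_{jk}-b$ for $j,k\le m$, where $b>-1/m$. Then $e_n$ is a global ESS, $J=\{1,\dots,m\}$, and

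$$R=\mathrm{Id}+b\mathbf 1\mathbf 1^T,\qquad\Gamma=\mathrm{Id}+\sigma^2\mathbf 1\mathbf 1^T.$$

By Theorem 3.1, $X(t)\to e_n$ in probability for all $b$ and $\sigma$. For $m=2$, (2.3) shows that $X$ is null recurrent if $b\le\sigma^2$ and transient if $b>\sigma^2$. So recurrence can change with the noise while $\tilde A$ stays fixed.

For general $m$, let $Z$ solve (2.2) and put $Q=Z^TR^{-1}Z$. Write $Q=Q_1+Q_2$ with $Q_1=(\mathbf 1^TZ)^2/\{m(1+mb)\}$, and set $\mu=(1+m\sigma^2)/(1+mb)$. Since $Z^TdL=0$, the process $Q$ has drift $\mu+m-1$ and variance rate $4(\mu Q_1+Q_2)$.

If $b=\sigma^2$, then $Q$ is a squared Bessel process of dimension $m$, so $X$ is transient for $m\ge3$. On the other hand, $0\le Q_2\le(m-1)(1+mb)Q_1$ in the orthant. As $b\downarrow-1/m$, one has $\mu\to\infty$ and $Q_2/Q_1\to0$ uniformly, so $\log Q$ has negative drift for $b$ near $-1/m$. For such $b$, $X$ is null recurrent, however many strategies there are.

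## APPENDIX

PROOF OF LEMMA 3.1. The argument combines a variational formula with a fluid limit of the kind used by Dupuis and Williams (1994). For a continuous path $w$ with $w(0)=0$, let $(y,\xi)$ solve (1.2) with $w$ in place of $W$ and $y(0)=\log x$. Put

$$G_T(x,w)=\log\frac{V(\xi(T))}{V(x)}=\Big[s\log\sum_je^{y_j}-\alpha^Ty\Big]_0^T,$$

$$G^*_T(x,w)=\sup_{v\in L^2}\Big\{G_T\Big(x,w+\int_0^\cdot v\Big)-\frac12\int_0^T\|v\|^2\Big\}.$$

Both are bounded in absolute value by $C(T+\|w(T)\|)$. For bounded functionals $G$, Boué and Dupuis (1998) show that $\log Ee^{G(W)}$ is the supremum of $E[G(W+\int v)-\frac12\int\|v\|^2]$ over adapted $v$. By truncation,

$$\log Ee^{G_T(x,W)}\le EG_T^*(x,W).$$

By Fatou's lemma it therefore suffices to prove that

$$\limsup_kT_k^{-1}G^*_{T_k}(x_k,w)\le\max_F\Psi\tag{A.1}$$

whenever $T_k\to\infty$, $\operatorname{dist}(x_k,F)\le e^{-T_k^2}$ and $w(t)=o(t)$.

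Choose $v_k$ within $1$ of the supremum, with corresponding paths $(y_k,\xi_k)$. The bound on $G_T$ implies $\int_0^{T_k}\|v_k\|^2\le CT_k$. Along a subsequence realizing the upper limit, one may assume that

- $v_k(T_k\cdot)\to v$ and $\xi_k(T_k\cdot)\to q$ weakly in $L^2[0,1]$;
- $T_k^{-1}\log x_k\to b\in[-\infty,0]^n$, where $\{j:b_j>-\infty\}$ spans a face contained in $F$;
- $T_k^{-1}\{y_k(T_k\cdot)-y_k(0)\}\to\bar y$ uniformly, where $\bar y'=\tilde Aq+\Sigma^{1/2}v$.

The rescaled logarithm of $\sum_je^{y_{k,j}}$ converges to the absolutely continuous function $M=\max_j(b_j+\bar y_j)$. Almost everywhere on $\{b_j+\bar y_j<M\}$ one has $q_j=0$. Almost everywhere on $\{b_j+\bar y_j=M\}$ one has $\bar y_j'=M'$. Hence $q\in F$ and $M'=q^T\bar y'$ almost everywhere. By weak lower semicontinuity of the norm, the left-hand side of (A.1) is at most

$$\int_0^1\big\{(sq-\alpha)^T(\tilde Aq+\Sigma^{1/2}v)-\tfrac12\|v\|^2\big\}\,dt\le\int_0^1\Psi(q)\,dt.\qquad\square$$

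PROOF OF LEMMA 4.1. Let $j\in S$. Apply Itô's formula to a function of $Z_j$ whose second derivative is at least $1_{[0,\delta]}$ and whose first derivative is $O(\delta)$. With (4.1) this gives $E^S_y\int_0^11\{Z_j\le\delta\}\,dt\le C\delta$. Markov's inequality, (4.1) and scaling now yield the following.

(E) *For each $\theta>0$ there is $\delta\in(0,1)$ such that, for all $y$ and $s>0$, with $P^S_y$-probability at least $1-\theta$ the process reaches $\{\min_{j\in S}z_j\ge\delta s\}$ before leaving $U_s(y)$.*

In the interior of $D_S$, $u$ has the mean value property for $B$, so the classical Harnack inequality holds there. Put $z^*=z+\mathbf 1/(2\sqrt m)$. If $y\in\overline U_{3/2}(z)$ and $\min_{j\in S}y_j\ge t$, where $t\le\frac12$, a chain of balls along the segment from $y$ to $z^*$ gives

$$ct^bu(z^*)\le u(y)\le Ct^{-b}u(z^*)$$

with a fixed exponent $b$. Using (E) with $\theta=s=\frac12$, one obtains $u\ge cu(z^*)$ on $U_1(z)$.

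For the upper bound, let $M(t)$ be the supremum of $u$ on $\overline U_t(z)$, and take $\theta=2^{-b-1}$. By (E),

$$M(t)\le C(\delta s)^{-b}u(z^*)+\theta M(t+s),\qquad t+s\le\tfrac32.$$

Iterate from $t=1$ with $s=\frac14,\frac18,\dots$. Since $u$ is bounded, $M(1)\le Cu(z^*)$. Hölder continuity follows by applying the resulting Harnack inequality to $\sup u-u$ and $u-\inf u$ on shrinking balls.

Now let $y_S=y'_S$. Write $Z=y+\Xi+B''$, where $\Xi$ is independent of $B''$. The process $B''$ is a nondegenerate Brownian motion in the coordinates outside $S$. Start a second process at $y'$ with the same $\Xi$ and a mirror-coupled copy of $B''$. With probability $1-O(\|y-y'\|)$ the processes meet before either copy of $B''$ has moved a distance $\frac18$. Let $\zeta$ be the first time that $\|\Xi\|=\frac18$. By independence, they fail to meet before $\zeta$ with probability at most $C\|y-y'\|E\zeta^{-1/2}$, and $E\zeta^{-1/2}\le C$ by (4.1). The mean value property gives the Lipschitz bound. $\square$

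PROOF OF LEMMA 4.2. (a) This is a quantitative form of the boundary property of Reiman and Williams (1988). Start at level $1$ and fix $j\in S$. Since $|S|\ge2$, the event

$$\Big\{\sup_{s\le1}|\nu^TB(s)|\le\tfrac14,\ \ B_j(1)\le-1-\nu_j^{-1}\Big\}$$

has positive probability. On it, level $\frac12$ is not reached by time $1$. Either level $2$ is reached by then, which requires $\nu^TRL\ge\frac34$, or the process is still in the shell and $(RL(1))_j\ge1$. Thus $E[\nu^TRL(\tau_{1/2}\wedge\tau_2)]\ge c$.

Now start at level $2$, with $t=2^k$. Optional stopping gives

$$(t-1)g_t(z)=1+E[\nu^TRL(\tau_1\wedge\tau_t)].$$

The same identity shows that level $2^i$ is reached before level $1$ with probability at least $2^{-i}$. Between that time and the exit from $\{2^{i-1}<\ell<2^{i+1}\}$, the mean increase of $\nu^TRL$ is at least $c2^i$. These time intervals do not overlap for $i=1,\dots,k-1$. Hence $(t-1)v(t)\ge c(k-1)$.

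(b) By Lemma 4.1, a nonnegative function of $z_S$ that is $S$-harmonic on $\{s/2<\ell<2s\}$ has comparable values on level $s$. Put $g=g_t$ and

$$w(z)=E^S_z[f(Z_S(\tau_t));\ \tau_t<\tau_1].$$

Suppose that $\alpha_1\le w/g\le\alpha_2$ on level $s$, where $4\le s\le t$. Then $w-\alpha_1g$ and $\alpha_2g-w$ are nonnegative and $S$-harmonic on $\{1<\ell<s\}$. Apply the comparison on level $s/2$ to these two functions and to $g$. It follows that the oscillation of $w/g$ on that level is at most $(1-c)(\alpha_2-\alpha_1)$. Iterate down from level $t$, where $w/g=f$. After subtracting a constant from $f$,

$$|w|\le\kappa g\quad\text{on level }2,\qquad\kappa=Ct^{-\eta}\operatorname{osc}f.$$

Let $u(z)=E^S_zf(Z_S(\tau_t))$. Summing over the successive attempts to go from level $2$ to level $t$ without touching level $1$ gives $|u|\le\kappa$ on $\{\ell\le2\}$. The supremum and infimum of $u$ on this set equal those on level $2$. Let $u_0$ be the infimum, and put

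$$h(z)=E^S_z[u(Z(\tau_1))-u_0;\ \tau_1<\tau_t]=u(z)-u_0-\{w(z)-u_0g(z)\}.$$

On level $2$, the term in braces has absolute value at most $2\kappa g\le C\kappa v(t)$. So the infimum of $h$ there is at most $C\kappa v(t)$. Since $h$ is nonnegative and $S$-harmonic, the same holds for its supremum. Hence $u-u_0\le C\kappa v(t)$ on level $2$.

(c) Let $M(s)$ be the supremum of $g_t$ on $\{1\le\ell\le1+s\}$, $s\le\frac16$. By (E), from this set the process has probability at least $\frac12$ of reaching, before it has moved a distance $s$, a point $y$ with $\min_{j\in S}y_j\ge\delta s$. Then $\ell(y)\le1+2s$. The segment from $y_S$ to $(1-3s)y_S$ has length $O(s)$, stays at distance at least $\delta s/2$ from the faces, and ends at a level at most $1-s$. Brownian motion follows it within $\delta s/4$ with probability at least $c$. Therefore $M(s)\le(1-c)M(3s)$, and iteration proves the claim. $\square$
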